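\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of a local limit for Cahn-Hilliard]{A short proof of the local limit in the kinetic derivation of the Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elbar, Perthame and Skrzeczkowski proved that a nonlocal degenerate Cahn-Hilliard equation of kinetic origin converges to its local counterpart. Their proof is a commutator estimate resting on a pointwise condition on the kernel. We give a short proof without commutators. The limit of the flux is identified by one integration by parts, after the mobility $\rho_\eps$ has been replaced by $\min(\rho,2\rho_\eps)$ and the chemical potential has been truncated. The kernel plays no role in this step. The theorem therefore extends to all even kernels in $W^{1,1}$ with unit integral, in every dimension, for single equations and for systems.
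\end{abstract}

\maketitle

\section{Introduction}

This note is about the equation
\begin{equation}\label{eq:nonlocal}
\partial_t\rho_\eps-\Delta\rho_\eps+\DIV(\rho_\eps\nabla\mu_\eps)=0,
\qquad \mu_\eps=\Delta(\rho_\eps\ast\omega_\eps\ast\omega_\eps),
\end{equation}
posed on $Q=(0,T)\times\R^d$, where $\omega_\eps(x)=\eps^{-d}\omega(x/\eps)$. It comes from the hydrodynamic limit of a Vlasov model of phase transition \cite{TN,EMPS}. Elbar, Perthame and Skrzeczkowski \cite[Theorem 1.2]{EPS} showed that, as $\eps\to0$, its solutions converge along a subsequence to a weak solution of the degenerate Cahn-Hilliard equation
\begin{equation}\label{eq:local}
\partial_t\rho-\Delta\rho+\DIV(\rho\nabla\Delta\rho)=0.
\end{equation}

The difficulty lies in the flux. Integrating it by parts against a vector field $\psi$ produces $\mu_\eps\DIV(\rho_\eps\psi)$, and the available bounds give only weak convergence of each factor. In \cite{EPS}, one mollifier is moved onto the second factor, and $(\rho_\eps\psi)\ast\nabla\omega_\eps$ is shown to converge strongly in $L^2$. This takes a Taylor expansion of the commutator, a bound in $L^p$ with $p>2$, and the following hypothesis: $\omega$ is smooth, even and nonnegative, has unit integral, and
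\begin{equation}\label{eq:EPS}
(|x|+|x|^2)\,|\nabla\omega(x)|\le C\,\omega\ast f(x),
\qquad \lim_{|x|\to\infty}|x|^d\omega(x)=0,
\end{equation}
for some nonnegative $f\in L^1(\R^d)$.

We leave the mollifiers where they are and change the mobility instead. If $\rho$ is the limit of $\rho_\eps$, we replace $\rho_\eps$ by
$$
g_\eps=\min(\rho,2\rho_\eps).
$$
Since $g_\eps\le2\rho_\eps$, the energy dissipation controls the error in the flux. Since $g_\eps$ equals the fixed function $\rho$ outside a small set, its gradient converges \emph{strongly} in $L^1_{\rm loc}$. This suffices once $\mu_\eps$ is truncated at a slowly growing height. The argument needs only the following hypotheses.

\begin{Ass}\label{ass}
The kernel $\omega\in W^{1,1}(\R^d)$ is even and $\int_{\R^d}\omega=1$. The initial condition $\rho^0\in L^1(\R^d)\cap H^1(\R^d)$ is nonnegative.
\end{Ass}

By a \emph{solution} of \eqref{eq:nonlocal} we mean a nonnegative $\rho_\eps\in L^\infty(0,T;L^1(\R^d))$ with drift $\nabla\mu_\eps\in L^2(0,T;L^\infty(\R^d))$, such that
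\begin{equation}\label{eq:weak_nonlocal}
\int_Q\rho_\eps(\partial_t\varphi+\Delta\varphi)+\int_Q\rho_\eps\nabla\mu_\eps\cdot\nabla\varphi+\int_{\R^d}\rho^0\varphi(0,\cdot)=0
\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\R^d)$. No uniformity in $\eps$ is assumed. This class contains the solutions of \cite{EPS}, see Section~\ref{sect:kernels}. We prove the following result.

\begin{thm}\label{thm:main}
Let $d\ge1$, let Assumption \ref{ass} hold, and let $\rho_\eps$ be solutions of \eqref{eq:nonlocal} for a sequence $\eps\to0$. Along a subsequence, $\rho_\eps\to\rho$ in $L^p(0,T;L^1(\R^d))$ for every $p\in[1,\infty)$. The limit is nonnegative, satisfies
\begin{equation}\label{eq:regularity}
\rho\in L^\infty(0,T;L^1(\R^d)\cap H^1(\R^d))\cap L^2(0,T;H^2(\R^d)),
\end{equation}
and is a weak solution of \eqref{eq:local}: for all $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak_local}
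\int_Q\rho\,(\partial_t\varphi+\Delta\varphi)-\int_Q\Delta\rho\,\DIV(\rho\nabla\varphi)+\int_{\R^d}\rho^0\varphi(0,\cdot)=0.
\end{equation}
\end{thm}

This contains \cite[Theorem 1.2]{EPS}, with the same weak formulation. Condition \eqref{eq:EPS} is dropped, so the kernel may change sign or have heavy tails. The hypotheses $|x|^2\rho^0\in L^1$ and $\rho^0\log\rho^0\in L^1$ of \cite{EPS} are dropped too. The proof uses no commutator, no higher integrability, no moment or $L\log L$ estimate, and no strong convergence of $\nabla\rho_\eps\ast\omega_\eps$. It applies equally to systems (Theorem~\ref{thm:system}). It does rely on the linear diffusion in \eqref{eq:nonlocal}.

We now place the argument in the literature. The energy identity and the compactness step below are those of \cite{EPS}, whose proof of the theorem is the only earlier one known to us. Approximation by a doubly convolved kernel goes back to Lions and Mas-Gallic \cite{LMG} for the porous medium equation, and was extended to other nonlinear diffusions in \cite{CEW}. Elbar and Fern\'andez-Jim\'enez \cite{EFJ} treat a different nonlocal approximation of a fourth-order equation on the torus, with several kernels at separated scales. Defining the flux through an integration by parts, as in \eqref{eq:weak_local}, follows Elliott and Garcke \cite{EG}.

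Truncation is a classical tool for equations with $L^1$ data \cite{BM}. It also appears in \cite[Appendix A]{EPS}, where $\rho_\eps$ is cut at an $\eps$-dependent height inside a commutator estimate for $d=2$. Our Lemma~\ref{lem:flux} is close in spirit to results on the Mosco convergence of Dirichlet forms with varying weights \cite{K,T}, though we use none of them. What we add is the comparison with $\min(\rho,2\rho_\eps)$, which takes the kernel out of the problem.

Section~\ref{sect:kernels} collects routine facts for fixed $\eps$. Section~\ref{sect:estimates} gives the uniform bounds, Section~\ref{sect:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sect:systems} deals with systems. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, constants $C$ do not depend on $\eps$, and
$$
u_\eps=\rho_\eps\ast\omega_\eps,\qquad J_\eps=\rho_\eps\nabla\mu_\eps.
$$

\section{Kernels and solutions covered by Theorem \ref{thm:main}}\label{sect:kernels}

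We first check that our setting includes that of \cite{EPS}; this comparison is not used in the proof. A kernel satisfying \eqref{eq:EPS} is bounded, so $\omega\ast f\in L^1\cap L^\infty$. Using \eqref{eq:EPS} for $|x|\ge1$ and smoothness for $|x|\le1$, we get $\nabla\omega\in L^1\cap L^\infty$. In particular $\omega\in W^{1,1}$. The solutions in \cite{EPS} have $\Delta u_\eps\in L^2(Q)$, so their drift $\nabla\mu_\eps=\Delta u_\eps\ast\nabla\omega_\eps$ lies in $L^2(0,T;L^\infty(\R^d))$. The condition on the drift is also automatic whenever $\nabla\Delta(\omega\ast\omega)$ is bounded. As in \cite[Theorem 1.2]{EPS}, the solutions are given, and their construction is not part of the statement.

The next lemma justifies the computations of Section~\ref{sect:estimates}.

\begin{lem}\label{lem:fixed}
Every solution of \eqref{eq:nonlocal} has $\rho_\eps\in L^2(0,T;H^1(\R^d))$ and $\partial_t\rho_\eps\in L^2(0,T;H^{-1}(\R^d))$. So do $\nabla u_\eps$ and $\mu_\eps$.
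\end{lem}

\begin{proof}
Let $\eta_\delta\ge0$ be a standard mollifier and $r=\rho_\eps\ast\eta_\delta$. Then $\partial_tr-\Delta r=-\DIV(J_\eps\ast\eta_\delta)$, and $|J_\eps\ast\eta_\delta|\le\|\nabla\mu_\eps\|_\infty\,r$ because $\rho_\eps\ge0$. Multiplying by $r$ gives
$$
\frac{\diff}{\diff t}\|r\|_2^2+\|\nabla r\|_2^2\le\|\nabla\mu_\eps\|_\infty^2\|r\|_2^2 .
$$
By Gronwall's lemma and $\delta\to0$, we get $\rho_\eps\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Hence $J_\eps\in L^2(Q)$, and the equation gives the claim for $\partial_t\rho_\eps$. Finally, $\nabla u_\eps=\rho_\eps\ast\nabla\omega_\eps$ and $\mu_\eps=\sum_i\rho_\eps\ast\partial_i\omega_\eps\ast\partial_i\omega_\eps$ are convolutions of $\rho_\eps$ with integrable functions.
\end{proof}

Functions $v$ with this regularity belong to $C([0,T];L^2(\R^d))$. They obey the usual chain rule $\frac{\diff}{\diff t}\int H(v)=\langle\partial_tv,H'(v)\rangle$ for $H\in C^2(\R)$ with $H(0)=H'(0)=0$ and $H''$ bounded.

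\section{Uniform estimates and compactness}\label{sect:estimates}

\begin{proposition}\label{prop:bounds}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\nabla u_\eps$ is bounded in $L^\infty(0,T;L^2(\R^d))$, and $\Delta u_\eps$, $\sqrt{\rho_\eps}\,\nabla\mu_\eps$ are bounded in $L^2(Q)$;
\item\label{B} $\nabla\rho_\eps/\sqrt{1+\rho_\eps}$ is bounded in $L^2(Q)$;
\item\label{C} $\|\rho_\eps(t)\|_1=\|\rho^0\|_1$ and $\int_{|x|>2R}\rho_\eps(t)\le\int_{|x|>R}\rho^0+C/R$ for $t\in[0,T]$, $R\ge1$.
\end{enumerate}
Furthermore, there is $\rho\ge0$ satisfying \eqref{eq:regularity} such that, along a subsequence,
\begin{align}
&\rho_\eps\to\rho\quad\text{a.e. and in }L^p(0,T;L^1(\R^d)),\ 1\le p<\infty,\label{conv1}\\
&\mu_\eps\weak\Delta\rho\quad\text{weakly in }L^2(Q).\label{conv2}
\end{align}
\end{proposition}

\begin{proof}
To obtain \ref{A}, test \eqref{eq:nonlocal} with $-\mu_\eps$. As $\omega$ is even,
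\begin{equation}\label{eq:energy}
\frac12\frac{\diff}{\diff t}\|\nabla u_\eps\|_2^2+\|\Delta u_\eps\|_2^2+\int_{\R^d}\rho_\eps|\nabla\mu_\eps|^2=0,
\end{equation}
and $\|\nabla u_\eps(0)\|_2\le\|\omega\|_1\|\nabla\rho^0\|_2$.

For \ref{B}, test with $\log(1+\rho_\eps)$ and set $H(s)=\int_0^{|s|}\log(1+\sigma)\diff\sigma$. Then
$$
\frac{\diff}{\diff t}\int_{\R^d}H(\rho_\eps)+\int_{\R^d}\frac{|\nabla\rho_\eps|^2}{1+\rho_\eps}
=\int_{\R^d}\frac{\rho_\eps\nabla\mu_\eps\cdot\nabla\rho_\eps}{1+\rho_\eps}
\le\frac12\int_{\R^d}\frac{|\nabla\rho_\eps|^2}{1+\rho_\eps}+\frac12\int_{\R^d}\rho_\eps|\nabla\mu_\eps|^2.
$$
Since $0\le H(s)\le s^2/2$, integration in time and \ref{A} give \ref{B}.

For \ref{C}, take a smooth $0\le\chi\le1$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Testing with $\chi_R=\chi(\cdot/R)$ gives
$$
\Big|\int_{\R^d}(\rho_\eps(t)-\rho^0)\chi_R\Big|\le\frac CR\big(\|\rho_\eps\|_{L^1(Q)}+\|J_\eps\|_{L^1(Q)}\big).
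$$
Letting $R\to\infty$ with $\eps$ fixed shows that mass is conserved. By \ref{A} and the Cauchy-Schwarz inequality, $J_\eps$ is then bounded in $L^1(Q)$. The right-hand side is thus at most $C/R$, and the tail bound follows.

We turn to compactness. Let $B$ be a ball and $k>d/2+2$. By \ref{B}, \ref{C} and the Cauchy-Schwarz inequality, $\rho_\eps$ is bounded in $L^1(0,T;W^{1,1}(B))$. By the equation, $\partial_t\rho_\eps$ is bounded in $L^1(0,T;H^{-k}(B))$. The Aubin-Lions lemma \cite[Corollary 4]{S} states that a family with these two bounds is relatively compact in $L^1((0,T)\times B)$. With \ref{C}, a subsequence converges in $L^1(Q)$ and a.e., and the bound in $L^\infty(0,T;L^1)$ yields \eqref{conv1}.

As $\omega_\eps$ is an approximate identity, $u_\eps$ and $u_\eps\ast\omega_\eps$ also tend to $\rho$ in $L^1(Q)$. So \ref{A} gives $\nabla\rho\in L^\infty(0,T;L^2)$ and $\Delta\rho\in L^2(Q)$. Together with $\rho\in L^\infty(0,T;L^1)$, which bounds the low frequencies, this is \eqref{eq:regularity} by Plancherel's theorem. Finally, $\mu_\eps=\Delta u_\eps\ast\omega_\eps$ is bounded in $L^2(Q)$ and tends to $\Delta\rho$ in distributions, which proves \eqref{conv2}.
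\end{proof}

\section{Proof of the main result}\label{sect:proof}

It remains to identify the limit of the flux. In the next lemma, no equation and no relation between $\mu_\eps$ and $\rho_\eps$ is assumed.

\begin{lem}\label{lem:flux}
Let $B$ be a ball, $D=(0,T)\times B$, and $\rho_\eps,\mu_\eps,\rho\in L^2(0,T;H^1(B))$ with $\rho_\eps\ge0$. Suppose that $\rho_\eps\to\rho$ a.e.\ and in $L^1(D)$, that $\mu_\eps\weak\mu$ weakly in $L^2(D)$, and that
\begin{equation}\label{eq:hyp}
\int_D\rho_\eps|\nabla\mu_\eps|^2+\int_D\frac{|\nabla\rho_\eps|^2}{1+\rho_\eps}\le C.
\end{equation}
Then, for every $\psi\in C_c^1([0,T]\times B;\R^d)$,
$$
\int_D\rho_\eps\nabla\mu_\eps\cdot\psi\longrightarrow-\int_D\mu\,\DIV(\rho\psi).
$$
\end{lem}

\begin{proof}
Let $g_\eps=\min(\rho,2\rho_\eps)$ and $A_\eps=\{2\rho_\eps<\rho\}\subset D$. Almost every point with $\rho>0$ eventually leaves $A_\eps$, and no point with $\rho=0$ belongs to it. Hence $|A_\eps|\to0$. The function $\rho-g_\eps=(\rho-2\rho_\eps)^+$ has gradient $\one_{A_\eps}(\nabla\rho-2\nabla\rho_\eps)$. By the Cauchy-Schwarz inequality, \eqref{eq:hyp}, and $\rho_\eps\le\rho$ on $A_\eps$,
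$$
\delta_\eps:=\int_D\big|\DIV((\rho-g_\eps)\psi)\big|
\le C\int_{A_\eps}(\rho+|\nabla\rho|)+C\Big(\int_{A_\eps}(1+\rho)\Big)^{1/2}\longrightarrow0.
$$
Now truncate $\mu_\eps$ at the height $k_\eps=(\delta_\eps+\eps)^{-1/2}\to\infty$, setting
$$
m_\eps=\max\big(-k_\eps,\min(\mu_\eps,k_\eps)\big),\qquad E_\eps=\{|\mu_\eps|\ge k_\eps\}\subset D.
$$
By Chebyshev's inequality, $|E_\eps|\to0$. Integrating $g_\eps\nabla m_\eps\cdot\psi$ by parts in $x$, we obtain
\begin{align*}
\int_D\rho_\eps\nabla\mu_\eps\cdot\psi
&=\int_D(\rho_\eps\nabla\mu_\eps-g_\eps\nabla m_\eps)\cdot\psi
+\int_Dm_\eps\DIV((\rho-g_\eps)\psi)-\int_Dm_\eps\DIV(\rho\psi)\\
&=:I_1+I_2+I_3.
\end{align*}

\noindent\underline{Term $I_1$.} We have $\rho_\eps\nabla\mu_\eps-g_\eps\nabla m_\eps=e_\eps\nabla\mu_\eps$, where $e_\eps=\rho_\eps-g_\eps\one_{D\setminus E_\eps}$. Since $0\le g_\eps\le2\rho_\eps$, we have $|e_\eps|\le\rho_\eps$. Outside $A_\eps\cup E_\eps$, we have $e_\eps=\rho_\eps-\rho$. Therefore
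$$
|e_\eps|\le|\rho_\eps-\rho|+\rho\,\one_{A_\eps\cup E_\eps}\longrightarrow0\quad\text{in }L^1(D),
$$
and \eqref{eq:hyp} gives
$$
|I_1|\le C\int_D\sqrt{|e_\eps|}\,\sqrt{\rho_\eps}\,|\nabla\mu_\eps|\le C\|e_\eps\|_{L^1(D)}^{1/2}\longrightarrow0.
$$

\noindent\underline{Term $I_2$.} By the choice of the height, $|I_2|\le k_\eps\delta_\eps\le\sqrt{\delta_\eps}\to0$.

\medskip
\noindent\underline{Term $I_3$.} The function $\DIV(\rho\psi)\in L^2(D)$ is fixed and $|m_\eps-\mu_\eps|\le|\mu_\eps|\one_{E_\eps}$. Replacing $m_\eps$ by $\mu_\eps$ thus changes $I_3$ by at most $C\|\DIV(\rho\psi)\|_{L^2(E_\eps)}\to0$. The weak convergence of $\mu_\eps$ gives $I_3\to-\int_D\mu\,\DIV(\rho\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the subsequence and the limit $\rho$ from Proposition~\ref{prop:bounds}. Given $\varphi$, choose a ball $B$ such that $\varphi$ is supported in $[0,T)\times B$. By Lemma~\ref{lem:fixed} and Proposition~\ref{prop:bounds}, Lemma~\ref{lem:flux} applies with $\mu=\Delta\rho$ and $\psi=\nabla\varphi$. It gives the limit of the second term in \eqref{eq:weak_nonlocal}. The first term converges by \eqref{conv1}, and we obtain \eqref{eq:weak_local}.
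\end{proof}

\section{Extension to systems}\label{sect:systems}

Let $K=(K^{i,j})$ be a symmetric positive definite $N\times N$ matrix. For $i=1,\dots,N$, consider
\begin{equation}\label{eq:system}
\partial_t\rho^i_\eps-\Delta\rho^i_\eps+\DIV(\rho^i_\eps\nabla\mu^i_\eps)=0,
\qquad\mu^i_\eps=\sum_{j=1}^NK^{i,j}\Delta(\rho^j_\eps\ast\omega^j_\eps\ast\omega^i_\eps).
\end{equation}
Solutions are defined componentwise, as in \eqref{eq:weak_nonlocal}. This is the system of \cite[Theorem 5.1]{EPS}, where $K$ is written as $AA^\top$ with $A$ invertible.

\begin{thm}\label{thm:system}
Let each pair $(\omega^i,\rho^{0,i})$ satisfy Assumption \ref{ass}, and let $(\rho^i_\eps)_i$ be solutions of \eqref{eq:system} for a sequence $\eps\to0$. Along a subsequence, $\rho^i_\eps\to\rho^i$ in $L^p(0,T;L^1(\R^d))$ for every $i$ and every $p\in[1,\infty)$. The limits satisfy \eqref{eq:regularity} and solve
$$
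\partial_t\rho^i-\Delta\rho^i+\DIV\Big(\rho^i\,\nabla\Delta\sum_{j=1}^NK^{i,j}\rho^j\Big)=0,\qquad\rho^i(0)=\rho^{0,i},
$$
in the weak sense analogous to \eqref{eq:weak_local}.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{lem:fixed} applies to each component. Put $u^i_\eps=\rho^i_\eps\ast\omega^i_\eps$, test the $i$-th equation with $-\mu^i_\eps$, and sum. In place of \eqref{eq:energy} we get
$$
\frac12\frac{\diff}{\diff t}\sum_{i,j}K^{i,j}\int_{\R^d}\nabla u^i_\eps\cdot\nabla u^j_\eps
+\sum_{i,j}K^{i,j}\int_{\R^d}\Delta u^i_\eps\,\Delta u^j_\eps
+\sum_i\int_{\R^d}\rho^i_\eps|\nabla\mu^i_\eps|^2=0.
$$
As $K$ is positive definite, \ref{A} holds for every component. The proofs of \ref{B}, \ref{C}, \eqref{conv1} and \eqref{eq:regularity} use only \ref{A} and the equation of one component, so they are unchanged. As for \eqref{conv2}, we get $\mu^i_\eps\weak\sum_jK^{i,j}\Delta\rho^j$ weakly in $L^2(Q)$. Lemma~\ref{lem:flux}, applied to each pair $(\rho^i_\eps,\mu^i_\eps)$, finishes the proof.
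\end{proof}

\end{document}
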